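# A one-page proof of the Rakesh–Sacks uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakesh and Sacks proved that the Cauchy data on a sphere of one point-source wave determine the potential in an annulus outside the sphere, provided the difference of the potentials is angularly controlled. Their proof uses two energy estimates, an induction over thin layers, and the Robbiano–Tataru unique continuation theorem. We give a one-page proof, under a weaker hypothesis, that uses only integration by parts, the Cauchy–Schwarz inequality and one application of Gronwall's lemma. The method also gives Lipschitz stability.

## 1. The theorem and its background

Fix $0<R<T$, put $L=(R+T)/2$, and define, for $x\in\mathbb R^3$,

$$
\begin{aligned}
A&=\{x: R\le |x|\le L\},\\
C&=\{(x,t): |x|=R,\ R\le t\le T\},\\
K&=\{(x,t): R\le |x|\le t\le 2L-|x|\}.
\end{aligned}
$$

For $i=1,2$, the causal solution of $(\partial_t^2-\Delta-q_i(x))U_i=8\pi\delta(x,t)$ is $2\delta(t-|x|)/|x|$ plus a function $u_i$ supported in $t\ge|x|$. There $u_i$ solves the Goursat problem

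$$
(\partial_t^2-\Delta-q_i)u_i=0,\qquad u_i(x,|x|)=\int_0^1q_i(\sigma x)\,d\sigma. \tag{1}
$$

The measured data are $(u_i,\partial_ru_i)|_C$, where $r=|x|$. By work of Romanov (see [7], and the statement in [3, Theorem 1.1]), if $q_i\in C^8$ then (1) has a unique $C^2$ solution on $|x|\le t\le 2L-|x|$. This fact serves only to define the data, since our results concern arbitrary $C^2$ solutions on $K$.

Write $x=r\theta$ with $\theta\in S^2$, and regard

$$
q(r)=(q_1-q_2)(r\,\cdot),\qquad p(r)=\int_0^r q(\sigma)\,d\sigma
$$

as functions on the unit sphere. Let $\nabla_\theta$ and $\Delta_\theta$ be the gradient and Laplacian of $S^2$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the real inner product and the norm of $L^2(S^2)$, and put $\|g\|_1^2=\|g\|^2+\|\nabla_\theta g\|^2$.

### Previous results

**Theorem (Rakesh–Sacks [3, Theorem 1.3]).** *Let $q_1,q_2\in C^8(\mathbb R^3)$ have the same data. Suppose that for some $\gamma>0$ and all $r\in[R,L]$,*

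$$
\|p\|_{H^2(S_r)}+\|\partial_rp\|_{H^1(S_r)}\le\gamma\big(\|p\|_{H^1(S_r)}+\|\partial_rp\|_{L^2(S_r)}\big), \tag{RS}
$$

*where $S_r=\{|x|=r\}$. Then $q_1=q_2$ on $A$.*

The proof in [3] develops the method of Sacks and Symes [9]. It combines a sideways energy estimate with a standard energy estimate for the angularly differentiated equation, which settles the case of small $T-R$. It then uses the Robbiano–Tataru theorem to carry the Cauchy data across a thin layer, and iterates. I know of no other proof of this theorem.

Related hypotheses have since been used with other data. Rakesh and Uhlmann [5, 6] proved uniqueness in backscattering when $\|\nabla_\theta q(r)\|\le\gamma\|q(r)\|$, and Blåsten [1] proved stability for point-source backscattering. Rakesh and Salo [4] used Carleman estimates to treat horizontally controlled perturbations probed by a plane wave.

### What is new

The main contribution is the short, elementary proof of the following statement in Section 2.

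**Theorem 1.** *Let $q_1,q_2$ be $C^1$ on $|x|\le L$, and let $u_1,u_2\in C^2(K)$ satisfy (1) on $K$. Suppose that for some $\gamma>0$,*

$$
\|q(r)\|_1\le\gamma\big(\|q(r)\|+\|p(r)\|_1\big),\qquad R\le r\le L. \tag{H}
$$

*If $(u_1,\partial_ru_1)=(u_2,\partial_ru_2)$ on $C$, then $q_1=q_2$ on $A$.*

Theorem 1 contains the Rakesh–Sacks theorem. Indeed, $\partial_rp=q$, and the Sobolev norms on $S_r$ and $S^2$ are uniformly equivalent for $R\le r\le L$. So (H), with a different $\gamma$, follows from (RS) by discarding the $H^2$ term.

It also contains the version stated in the abstract of [3], which assumes a bound $\|\Delta_\theta q(r)\|\le\gamma\|q(r)\|$. That bound gives $\|\nabla_\theta q\|^2=-\langle\Delta_\theta q,q\rangle\le\gamma\|q\|^2$, and hence (H).

The idea is to sweep out $K$ by the incoming light cones $t+r=2s$. Each of these cones joins the wave front $t=r$ to the original cylinder $C$, so the data never have to be moved. This removes the unique continuation theorem, the smallness of $T-R$ and the induction. Only one energy identity is needed, and the equation is never differentiated.

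The ingredients are standard. Integration along a characteristic is the classical way to obtain a Volterra equation in the one-dimensional inverse problem [7]. Energy inequalities appear in hyperbolic inverse problems already in [8], and the use of a hypothesis on the unknown to recover a lost lateral derivative comes from [9, 3]. Our multiplier is an incoming analogue of the $r$-weighted null multipliers of Dafermos and Rodnianski [2].

Section 3 proves two further results by the same method. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

We write $X\lesssim Y$ when $X\le cY$ with a constant $c$ depending only on $R$, $T$, $\gamma$, $\sup_A|q_1|$ and $\sup_K|u_2|$.

**Null coordinates.** Set $r=s-y$ and $t=s+y$, so that $\partial_s\partial_y=\partial_t^2-\partial_r^2$. Then $K$ is the region $R\le s\le L$, $0\le y\le s-R$. The wave front is $y=0$, and $C$ is $y=s-R$.

Let $v=r(u_1-u_2)$ and $h=ru_2$. Since $r\Delta u=(\partial_r^2+r^{-2}\Delta_\theta)(ru)$, problem (1) gives

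$$
v_{sy}=r^{-2}\Delta_\theta v+f,\qquad f=q_1v+h\,q(r), \tag{2}
$$

$$
v(s,0)=p(s),\qquad v_s(s,0)=q(s). \tag{3}
$$

Because the data agree,

$$
v\text{ and all its first derivatives vanish at }y=s-R. \tag{4}
$$

In particular, $p(R)=v(R,0)=0$.

All integrals in $y$ below run over $[0,s-R]$ with $s$ fixed, so $r=s-y$ ranges over $[R,s]$. Define

$$
E(s)=\int r^3\|v_y\|^2\,dy,\qquad D(s)=\int\|\nabla_\theta v\|^2\,dy,\qquad N(s)=\int_R^s\|q(r)\|_1^2\,dr.
$$

By (4), we have $p(s)=\int_R^sq(r)\,dr$ and $\|v\|\le\int\|v_y\|\,dy$. The Cauchy–Schwarz inequality therefore gives

$$
\|p(s)\|_1^2\lesssim N,\qquad \int\|f\|^2\,dy\lesssim E+N. \tag{5}
$$

**Step 1: differentiate the energy.** Integrate by parts on $S^2$ and then in $y$. Using $r_y=-1$, (3) and (4), we get

$$
\int 2r\langle v_y,\Delta_\theta v\rangle\,dy=-\int r\,\partial_y\|\nabla_\theta v\|^2\,dy=s\|\nabla_\theta p(s)\|^2-D. \tag{6}
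$$

Now differentiate $E$ and substitute (2). The moving endpoint contributes nothing, by (4). From (6) and (5),

$$
E'+D=s\|\nabla_\theta p(s)\|^2+\int\Big(3r^2\|v_y\|^2+2r^3\langle v_y,f\rangle\Big)dy\ \lesssim\ E+N. \tag{7}
$$

**Step 2: integrate along the incoming rays.** The function $v_s$ equals $q(s)$ at $y=0$ and vanishes at $y=s-R$. Hence (2) gives

$$
q(s)=-\int\big(r^{-2}\Delta_\theta v+f\big)\,dy. \tag{8}
$$

Pair this with $q(s)$, integrate by parts on $S^2$, and use (5):

$$
\|q(s)\|^2=\int\Big(r^{-2}\langle\nabla_\theta v,\nabla_\theta q(s)\rangle-\langle f,q(s)\rangle\Big)dy\ \lesssim\ \|q(s)\|_1\sqrt{D+E+N}. \tag{9}
$$

**Step 3: use the angular control.** By (H), (5) and (9),

$$
N'=\|q(s)\|_1^2\lesssim\|q(s)\|^2+N\lesssim\sqrt{N'}\,\sqrt{D+E+N}+N.
$$

Hence $N'\le c\,(D+E+N)$ for some constant $c\ge1$. Adding $c$ times (7) cancels $D$ and leaves

$$
(N+cE)'\lesssim N+cE,\qquad R\le s\le L. \tag{10}
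$$

Since $N(R)=E(R)=0$, Gronwall's lemma gives $N(L)=0$. Thus $q_1=q_2$ on $A$. $\qquad\blacksquare$

## 3. Two further results

### Lipschitz stability

Keeping the boundary terms in Section 2 gives a stability estimate on the whole annulus.

**Theorem 2.** *Assume the hypotheses of Theorem 1, except for the equality of the data. Let $w(r,t)=(u_1-u_2)(r\,\cdot,t)$. Then*

$$
\int_R^L\|q(r)\|_1^2\,dr\ \lesssim\ \|w(R,R)\|_1^2+\int_R^T\big(\|w\|^2+\|w_t\|^2+\|w_r\|^2\big)(R,t)\,dt.
$$

*Proof.* Put

$$
d(s)=\|w(R,R)\|_1^2+\big(\|w\|^2+\|w_t\|^2+\|w_r\|^2\big)(R,2s-R).
$$

In place of (4), we have $\|p(R)\|_1^2\lesssim d$, and $\|v\|^2+\|v_s\|^2+\|v_y\|^2\lesssim d$ at $y=s-R$. The proof changes in three places.

- Both right-hand sides in (5) gain the term $d$.
- The identity in (7) gains the term $\big(R^3\|v_y\|^2-R\|\nabla_\theta v\|^2\big)\big|_{y=s-R}$. Thus $E'+D\lesssim E+N+d$.
- The right-hand side of (8) gains the term $v_s(s,s-R)$. Thus $\|q(s)\|^2\lesssim\|q(s)\|_1\sqrt{D+E+N+d}$.

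Step 3 now gives $(N+cE)'\lesssim N+cE+d$. By Gronwall's lemma, $N(L)\lesssim\int_R^Ld(s)\,ds$, which is the claim. $\qquad\blacksquare$

### First-order control of $p$

Rakesh and Sacks [3, §1] announced a Carleman-estimate result that requires control only of the first angular derivatives of $p$. It needs $R>T/2$, restricts $\gamma$ in terms of $R$ and $T$, and gives uniqueness in a smaller annulus. When the control is imposed on each sphere, none of these restrictions is needed.

**Theorem 3.** *Theorem 1 remains true, for all $0<R<T$ and all $\gamma>0$, if (H) is replaced by*

$$
\|\nabla_\theta p(r)\|\le\gamma\|p(r)\|,\qquad R\le r\le L.
$$

*Proof.* Constants may now also depend on $\|u_2\|_{C^1(K)}$. Formulas (2)–(4), (6) and (8) did not use (H), so they still hold. When no argument is shown, $p$ and $q$ are evaluated at $r=s-y$. Thus $q=p_s=-p_y$.

The function $z=v_y-hp$ vanishes at $y=s-R$. By (2),

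$$
z_s=r^{-2}\Delta_\theta v+g,\qquad g=q_1v-h_sp.
$$

Define

$$
\widetilde E(s)=\int r^3\|z\|^2\,dy,\qquad P(s)=\int_R^s\|p(r)\|_1^2\,dr,\qquad G=\widetilde E+P+\|p(s)\|^2.
$$

The hypothesis gives

$$
P'=\|p(s)\|_1^2\lesssim G. \tag{11}
$$

Since $\|v\|\le\int\|z+hp\|\,dy$, we also have

$$
\int\big(\|v\|^2+\|g\|^2+\|\nabla_\theta(hp)\|^2\big)\,dy\lesssim G.
$$

Differentiating $\widetilde E$ and using (6), we obtain

$$
\begin{aligned}
\widetilde E'+D&=s\|\nabla_\theta p(s)\|^2+\int\Big(3r^2\|z\|^2+2r^3\langle z,g\rangle+2r\langle\nabla_\theta(hp),\nabla_\theta v\rangle\Big)dy\\
&\lesssim G+\sqrt{GD}.
\end{aligned} \tag{12}
$$

Integration by parts gives $\int hq\,dy=h(s,0)p(s)+\int h_yp\,dy$, so $\|\int f\,dy\|\lesssim\sqrt G$. Pairing (8) with $2p(s)$ therefore yields

$$
\frac{d}{ds}\|p(s)\|^2=2\int r^{-2}\langle\nabla_\theta v,\nabla_\theta p(s)\rangle\,dy-2\Big\langle\int f\,dy,\ p(s)\Big\rangle\lesssim\sqrt{GD}+G. \tag{13}
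$$

Adding (11), (12) and (13) gives $G'+D\lesssim G+\sqrt{GD}$, and hence $G'\lesssim G$. Since $G(R)=0$, we conclude that $p=0$ on $[R,L]$. Therefore $q=\partial_rp=0$ there. $\qquad\blacksquare$
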